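# Rate Region Boundary of the Two-User SISO Interference Channel with Improper Signaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find in closed form the Pareto boundary of the single-antenna two-user interference channel when the inputs are Gaussian, possibly improper, and interference is treated as noise. Lameiro, Santamaría and Schreier solved this problem for the Z-interference channel, in which one cross link is absent. We remove that restriction and allow arbitrary complex gains and power budgets. For every rate of one user, the rate of the other is globally maximized by one of five explicit strategies, whose evaluation requires only arithmetic and square roots. This gives a necessary and sufficient condition for improper signaling to outperform proper signaling. We also derive thresholds on the gain and phase of the interference, and we determine exactly the Z-interference channels for which proper signaling attains the whole region.

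## I. Introduction

A complex Gaussian signal is improper if it is correlated with its conjugate. Impropriety lowers the rate of an isolated link, but it can also make a signal less harmful to other receivers. Cadambe, Jafar and Wang [2] used this effect to gain degrees of freedom in the three-user interference channel (IC). With two users, it can enlarge the rate region obtained by treating interference as noise [3], [4].

Finding the boundary of this region is a nonconvex problem, even in the single-input single-output (SISO) case. Ho and Jorswieck [3] solved it when both users are restricted to maximally improper signals at full power. Zeng *et al.* [4] proposed a semidefinite relaxation, as well as a method that fixes the powers and then optimizes the complementary variances. Soleymani *et al.* [5] gave a closed-form robust design in which only one user may be improper. None of these approaches guarantees a global optimum of the unrestricted problem; see also the account in [9, Sec. I].

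Exact solutions are known for simpler networks. For the Z-interference channel (Z-IC), Kurniawan and Sun [6] maximized the sum rate, and Lameiro, Santamaría and Schreier [1] obtained the whole Pareto boundary. The two-user broadcast channel was solved in [7]. In a different direction, Hellings and Utschick [8], [9] proved that proper signals suffice if both rates and powers may be averaged over time. That result does not determine the region of a single transmit strategy, or its convex hull, where improper signaling does bring gains.

The solution in [1] uses the fact that user 1 causes no interference and can simply maximize its own rate. With two cross links, either user may have to reduce its power or reshape its signal for the benefit of the other. Moreover, a channel phase remains that cannot be normalized away. We solve this general problem. The contributions are the following.

- We show that each Pareto-optimal point is attained by a strategy that is proper, or has a maximally improper user, or uses both power budgets in full. We solve each case explicitly, which extends [1, Theorem 1] to every two-user SISO IC.
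- We obtain an explicit test for when improper signaling is required, and we describe its threshold behavior in the gain and phase of the interference.

Section II sets up the model. Section III derives the boundary, Section IV discusses it, and Section V concludes. The proofs are in the appendices.

## II. System model

### A. Preliminaries of improper complex random variables

A zero-mean complex Gaussian variable $s$ is determined by its variance $p=\mathrm E[|s|^2]$ and its complementary variance $u=\mathrm E[s^2]$. The possible pairs are those with $|u|\le p$ [10]. For $p>0$, the circularity coefficient is $\kappa=|u|/p$. The variable is *proper* if $u=0$ and *maximally improper* if $|u|=p$.

### B. System description

As in [1], we use no symbol extensions. After scaling and rotating the inputs and outputs, a channel with coefficients $h_{ik}$ takes the form

$$
y_1=s_1+\sqrt a\,s_2+z_1,\qquad y_2=s_2+\sqrt b\,e^{j\theta}s_1+z_2 ,
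$$

where the noises $z_i$ are proper Gaussian with unit variance and $\theta=\arg(h_{12}h_{21}h_{11}^*h_{22}^*)$. We exclude the trivial case $a=b=0$ and label the users so that $a>0$ and $b\ge0$. The Z-IC is the case $b=0$. Put

$$
\omega=e^{2j\theta}=e^{j\psi},\qquad c=\cos\psi,\qquad d=ab .
$$

By conjugating all signals if necessary, we take $\psi\in[0,\pi]$.

Given budgets $P_1,P_2>0$, a *strategy* is a choice of $p=(p_1,p_2)$ and $u=(u_1,u_2)$ with

$$
|u_i|\le p_i\le P_i,\qquad i=1,2. \tag{1}
$$

It is called proper if $u=0$. When interference is treated as noise, the rates are $R_i=\frac12\log_2G_i$, where [4]

$$
G_1=\frac{(1+p_1+ap_2)^2-|u_1+au_2|^2}{(1+ap_2)^2-a^2|u_2|^2},\qquad
G_2=\frac{(1+p_2+bp_1)^2-|u_2+b\omega u_1|^2}{(1+bp_1)^2-b^2|u_1|^2}. \tag{2}
$$

A common rotation of $u_1$ and $u_2$ does not change the rates. The substitution

$$
(a,b,P_1,P_2)\to(b,a,P_2,P_1),\qquad (p_1,u_1,p_2,u_2)\to(p_2,u_2,p_1,\omega u_1) \tag{3}
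$$

interchanges them. We write

$$
P=(P_1,P_2),\qquad N_1=1+aP_2,\qquad N_2=1+bP_1,\qquad T_i=N_i+P_i .
$$

## III. Pareto boundary of the rate region

**Definition 1.** An attainable value $(g_1,g_2)$ of $(G_1,G_2)$ is *Pareto-optimal* if every strategy with $G_1\ge g_1$ and $G_2\ge g_2$ has equality in both. The set of these strategies is denoted by $\mathcal S(g_1,g_2)$. Throughout, $\gamma_i=g_i-1$.

Following [1], we trace the boundary by prescribing a rate $\bar R$ for user 1. With $g_1=2^{2\bar R}$, the problem is

$$
\mathcal P:\qquad \text{maximize } R_2\quad\text{subject to (1) and } G_1\ge g_1 .
$$

Its optimal value is denoted by $R_2^\star(\bar R)$. We assume $0<\bar R<\log_2(1+P_1)$, since the two endpoints correspond to single-user transmission. Improper signaling is *required* if no proper strategy solves $\mathcal P$.

We will construct five candidate solutions, each with an associated value of $G_2$. A candidate is *admissible* if its stated side conditions hold, its formulas involve no zero denominator, negative radicand or negative squared modulus, and the resulting parameters satisfy (1).

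The first candidate is classical power control. Let

$$
r=\sqrt{g_1}-1,\qquad Q=P_1/r-1 .
$$

A proper strategy meets the rate constraint if and only if $p_1\ge r(1+ap_2)$. Equality is best for user 2, and then $p_2/(1+bp_1)$ increases with $p_2$. The best proper strategy is therefore the following one, which is always admissible.

**Candidate $\mathsf P$ (both users proper).** Take $u=0$ and

$$
p_2=\min\{P_2,Q/a\},\qquad p_1=r(1+ap_2),\qquad g_{\mathsf P}=\Big(1+\frac{p_2}{1+bp_1}\Big)^2 .
$$

The second candidate covers the case in which neither constraint $|u_i|\le p_i$ is active. Define

$$
D=g_1N_1^2-T_1^2,\qquad \delta=D/N_2^2,\qquad g_0=T_2^2/N_2^2,
$$

$$
\beta_2=a^2g_1+d^2\gamma_1\delta,\qquad
\beta_1=1-2dc+d^2\gamma_1(g_0-1)+b^2\delta,\qquad
\beta_0=b^2g_0,
$$

and $\Delta=\beta_1^2-4\beta_0\beta_2$.

**Candidate $\mathsf F$ (both users at full power).** Require $D\ne0$, and let

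$$
\lambda=\begin{cases}(\beta_1+\sqrt\Delta)/(2\beta_2),&D>0,\\ 2\beta_0/(\beta_1+\sqrt\Delta),&D<0,\end{cases}
\qquad g_{\mathsf F}=g_0-\lambda\delta . \tag{4}
$$

With $\gamma_2=g_{\mathsf F}-1$, put

$$
W=2a^2g_1\lambda-1+2dc-d^2\gamma_1\gamma_2 \tag{5}
$$

and $\tau=D/W$. Take $p=P$, and determine $u$ up to a common rotation by

$$
|u_1|^2=\tau(1-a^2\gamma_1\lambda),\qquad |u_2|^2=\tau(\lambda-b^2\gamma_2),\qquad u_1u_2^*=-\tau(a\lambda+b\omega^*). \tag{6}
$$

**Lemma 1.**

*(a) If $\mathsf F$ is admissible, it achieves $G_1=g_1$ and $G_2=g_{\mathsf F}$.*

*(b) Let $(g_1,g_2)$ be Pareto-optimal with $g_1,g_2>1$. Suppose that no strategy in $\mathcal S(g_1,g_2)$ is proper or has a maximally improper user. Then $\mathsf F$ is admissible and $g_{\mathsf F}=g_2$.*

*Proof.* See Appendix A. ∎

It remains to treat strategies with a maximally improper user. The main observation is that the rate constraint of such a user becomes linear in suitable coordinates. For $\gamma>0$ and $\chi>d$, define

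$$
X(\gamma)=\frac1\gamma+\Big|\frac1\gamma+d\omega\Big|,\qquad
\Gamma(\chi)=\frac{2(\chi+dc)}{\chi^2-d^2},\qquad
\zeta(\chi)=\frac{\chi+d\omega}{\chi\omega+d}.
$$

Note that $X(\gamma)\ge d$ and $|\zeta(\chi)|=1$. The next two lemmas hold for all $a,b\ge0$, so by (3) they also hold with the users interchanged.

**Lemma 2.** *For $\chi>d$, the unique solution of $X(\gamma)=\chi$ is $\gamma=\Gamma(\chi)$. Consider a strategy with*

$$
u_2=p_2>0,\qquad u_1=-\big(ap_2+\varrho\,\zeta(\chi)\big),\qquad \varrho\in\mathbb R . \tag{7}
$$

*If*

$$
\chi p_2+b\varrho\ge1+bp_1, \tag{8}
$$

*then $G_2\ge1+\Gamma(\chi)$. This inequality is strict if (8) is strict. It is an equality if (8) is an equality and $\varrho\ge0$.*

*Proof.* See Appendix B. ∎

**Lemma 3.** *Let $(g_1,g_2)$ be Pareto-optimal with $g_1,g_2>1$, and suppose that user 2 is maximally improper in some strategy of $\mathcal S(g_1,g_2)$.*

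*(a) Every such strategy has $p_1=P_1$.*

*(b) Suppose also that no strategy in $\mathcal S(g_1,g_2)$ has two maximally improper users. Then $\chi=X(\gamma_2)$ exceeds $d$, and $\mathcal S(g_1,g_2)$ contains a strategy of the form (7) with $\varrho\ge0$, $|u_1|<P_1$ and $\chi p_2+b\varrho=N_2$.*

*Proof.* See Appendix C. ∎

In the situation of Lemma 3(b), only the power of the maximally improper user is left to optimize. This gives the next two candidates. Let

$$
B=\gamma_1-P_1,\qquad E=(1+P_1)^2-g_1>0,\qquad \sigma=B^2-E=g_1(\gamma_1-2P_1).
$$

If $\sigma>0$, then $B>P_1$ and $E<P_1^2$. In particular, $b^2E<N_2^2$ in that case.

**Candidate $\mathsf M_2$ (user 2 maximally improper).** Put $\hat p_2=\infty$ if $\sigma\le0$, and otherwise

$$
\hat p_2=\frac{E}{a(B+S)},\qquad S=\sqrt{\frac{\sigma}{1-b^2E/N_2^2}} . \tag{9}
$$

Take $p_1=P_1$, $p_2=\min\{P_2,\hat p_2\}$, and

$$
\varrho=\sqrt{(B-ap_2)^2-\sigma},\qquad \chi=\frac{N_2-b\varrho}{p_2}.
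$$

Require $\chi>d$ and define $u$ by (7). The value is $g_{\mathsf M_2}=1+\Gamma(\chi)$.

**Candidate $\mathsf M_1$ (user 1 maximally improper).** Let $\chi=X(\gamma_1)$ and require $\chi>d$. Put $\hat p_1=\infty$ if $b=0$, and otherwise

$$
\hat p_1=\frac1{2b}\left(\sqrt{\frac{(\chi+2bN_1)^2-d^2(1+2P_2)^2}{\chi^2-d^2}}-1\right). \tag{10}
$$

Take $p_1=\min\{P_1,\hat p_1\}$, $p_2=P_2$, and

$$
\varrho=\frac{N_1-\chi p_1}{a},\qquad u_1=\omega^*p_1,\qquad u_2=-\big(bp_1+\varrho\,\zeta(\chi)\big). \tag{11}
$$

The value is

$$
g_{\mathsf M_1}=\frac{(1+P_2+bp_1)^2-\varrho^2}{1+2bp_1}. \tag{12}
$$

The last candidate is the scheme of Ho and Jorswieck [3], written for unequal budgets.

**Candidate $\mathsf M_{12}$ (both users maximally improper).** Require $\gamma_1\le2P_1$, and define $\phi\in[0,\psi]$ by

$$
\cos\phi=\max\left\{c,\ \frac{1}{aP_2}\Big(\frac{\gamma_1(1+2aP_2)}{2P_1}-N_1\Big)\right\}.
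$$

Take $p=P$, $u_1=-P_1e^{-j\phi}$ and $u_2=P_2$. The value is

$$
g_{\mathsf M_{12}}=1+\frac{2P_2\big(N_2+bP_1\cos(\psi-\phi)\big)}{1+2bP_1}. \tag{13}
$$

We can now state the main result.

**Theorem 1.** *Let $a>0$, $b\ge0$, $\psi\in[0,\pi]$, $P_1,P_2>0$ and $0<\bar R<\log_2(1+P_1)$. Every admissible candidate is feasible for $\mathcal P$ and attains its stated value of $G_2$. Moreover,*

$$
R_2^\star(\bar R)=\tfrac12\log_2\max\{g_{\mathsf P},\,g_{\mathsf F},\,g_{\mathsf M_1},\,g_{\mathsf M_2},\,g_{\mathsf M_{12}}\},
$$

*where inadmissible candidates are omitted. In particular, improper signaling is required if and only if some admissible candidate has a value larger than $g_{\mathsf P}$.*

*Proof.* See Appendix D. ∎

The next theorem describes how this condition depends on the channel. Let $m=Q/N_2$.

**Theorem 2.**

*(i) With the other parameters fixed, $R_2^\star(\bar R)$ is continuous and nonincreasing in $\psi\in[0,\pi]$. The set of phases for which improper signaling is required is therefore empty, all of $[0,\pi]$, or an interval $[0,\psi^\star)$.*

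*(ii) With the other parameters fixed, the gains $a\ge Q/P_2$ for which improper signaling is required form a nonempty interval that is unbounded above.*

*(iii) Suppose that $\gamma_1>2P_1$ and $aP_2>B-\sqrt\sigma$. Let*

$$
k=\frac{BN_2+\sqrt{\sigma(N_2^2-b^2E)}}{E},\qquad K=\frac{2(k+bc)}{k^2-b^2}.
$$

*Then $K>2m$ and*

$$
R_2^\star(\bar R)=\tfrac12\log_2\max\{(1+m/a)^2,\ 1+K/a\}.
$$

*Improper signaling is required if and only if*

$$
a>\frac{m^2}{K-2m}. \tag{14}
$$

*(iv) If $b=0$, proper signaling attains the whole Pareto boundary if and only if*

$$
(1+aP_2)^2\le(1-a)(1+P_1+aP_2). \tag{15}
$$

*Proof.* See Appendix E. ∎

The condition $a\ge Q/P_2$ in (ii) says that user 1 is at full power in the best proper strategy. On the rest of the proper boundary, user 2 is at full power, and (ii) applies with the users interchanged.

## IV. Discussion and numerical examples

### A. Optimal strategies

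When improper signaling is required, Theorem 1 provides an optimal strategy in which any user that leaves power unused is maximally improper. The other user then transmits at full power.

Candidate $\mathsf M_2$ shows the effect of the second cross link. Suppose that $\sigma>0$ and that $P_2$ is large. For $b=0$ we have $\varrho=0$, so user 1 cancels the impropriety at its own receiver. User 2 then transmits the largest power that user 1 can tolerate, namely $(B-\sqrt\sigma)/a$.

For $b>0$, the power (9) is strictly smaller and $\varrho>0$. User 2 backs off, and user 1 uses the resulting margin to make its own signal less harmful. The amount of back-off does not depend on the channel phase.

### B. Properties of the Pareto boundary

All five candidates can be needed in a single channel. We take the example $a=0.8$, $P_1=P_2=10$ from [1] and add a weak second link with $b=0.05$ and $\psi=\pi/2$. The table lists the rounded candidate values. A dash marks an inadmissible candidate, and the optimum is in bold.

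| $g_1$ | $\bar R$ | $g_{\mathsf P}$ | $g_{\mathsf F}$ | $g_{\mathsf M_1}$ | $g_{\mathsf M_{12}}$ | $g_{\mathsf M_2}$ | $R_2^\star$ |
|---|---|---|---|---|---|---|---|
| 4 | 1.00 | **62.36** | 62.00 | 61.97 | 21.00 | – | 2.98 |
| 5 | 1.16 | 47.73 | **53.90** | 53.82 | 21.00 | – | 2.88 |
| 8 | 1.50 | 22.32 | – | **37.17** | 21.00 | – | 2.61 |
| 20 | 2.16 | 6.59 | – | – | **18.24** | – | 2.09 |
| 32 | 2.50 | 3.83 | – | – | – | **4.84** | 1.14 |

Even this weak link changes when improper signaling is useful. At $\bar R=3$, the threshold (14) is about $0.82$ for $b=0$ and about $0.51$ for $b=0.05$. With $a=0.8$, proper signaling is thus optimal at this rate in the Z-IC but not in the two-sided channel.

### C. Relationship to previous work

For $b=0$, the candidates reduce to the strategies of [1, Theorem 1]. When they are optimal and improper signaling is required, $\mathsf F$ and $\mathsf M_1$ give, respectively,

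$$
\kappa_2^2=\frac{N_1^2-T_1^2/g_1}{a^2P_2^2},\qquad
\kappa_2=1-\frac{1}{aP_2}\Big(\frac{2P_1}{\gamma_1}-1\Big).
$$

These are the two expressions for $\kappa_{\max}$ in [1]. Likewise, (9) becomes the power $q(1)$ of that paper, and (14) becomes its threshold $\iota(\alpha)$. The cases $\sigma\le0$ and $\sigma>0$ are its power-limited and interference-limited regions. Condition (15) gives a closed form for its strictly proper regime, which is described there by a minimization over the target rate.

For the two-sided channel, optimizing the complementary variances at fixed powers was treated numerically in [4]. Lemmas 1–3 allow the powers to be optimized as well. Theorem 1 also decides when the scheme of [3] is globally optimal. Finally, Hellings and Utschick [9] showed by channel enhancement that $\psi=0$ is the most favorable phase. Theorem 2(i) extends their comparison to any two phases.

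## V. Conclusion

We have determined the Pareto boundary and optimal transmit parameters of the two-user SISO IC with improper Gaussian signaling and interference treated as noise. The solution holds for all gains, phases and power budgets, and it gives an explicit test for when improper signaling is required. Finite symbol extensions and multiple antennas are not covered by the present analysis.

## Appendix A: Proof of Lemma 1

For given $g_1,g_2$, define

$$
\begin{aligned}
A_1(u)&=g_1a^2|u_2|^2-|u_1+au_2|^2, & D_1(p)&=g_1(1+ap_2)^2-(1+p_1+ap_2)^2,\\
A_2(u)&=g_2b^2|u_1|^2-|u_2+b\omega u_1|^2, & D_2(p)&=g_2(1+bp_1)^2-(1+p_2+bp_1)^2 .
\end{aligned}
$$

By (2), $\Phi_i=A_i(u)-D_i(p)$ has the sign of $G_i-g_i$. For real $\lambda$, put $H=\lambda A_1+A_2$ and $\Lambda=\lambda D_1+D_2$. Then

$$
-H(u)=\mu_1|u_1|^2+\mu_2|u_2|^2+2\operatorname{Re}(\nu u_1u_2^*),
$$

where

$$
\mu_1=\lambda-b^2\gamma_2,\qquad \mu_2=1-a^2\gamma_1\lambda,\qquad \nu=a\lambda+b\omega .
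$$

The coefficient of $p_i^2$ in the quadratic polynomial $\Lambda(p)$ is also $-\mu_i$.

Since $D_1(P)=D$, the condition $\Lambda(P)=0$ is equivalent to $g_2=g_0-\lambda\delta$. Under this condition, and with $W$ as in (5), expansion gives

$$
|\nu|^2-\mu_1\mu_2=a^2g_1\lambda^2-(1-2dc+d^2\gamma_1\gamma_2)\lambda+b^2g_2=\beta_2\lambda^2-\beta_1\lambda+\beta_0, \tag{16}
$$

$$
2\beta_2\lambda-\beta_1=W-b^2\delta\mu_2 . \tag{17}
$$

Furthermore, if $u$ satisfies (6) for some real $\tau$, then

$$
A_1(u)=\tau W,\qquad H(u)=2\tau(|\nu|^2-\mu_1\mu_2). \tag{18}
$$

*Part (a).* The number $\lambda$ in (4) is a root of the last polynomial in (16). Thus $|\nu|^2=\mu_1\mu_2$, and the three equations in (6) are consistent. By (18), $A_1(u)=D$ and $H(u)=0=\Lambda(P)$. Hence $\Phi_1=\Phi_2=0$ for $g_2=g_{\mathsf F}$.

*Part (b).* Choose $(p,u)$ in the compact set $\mathcal S=\mathcal S(g_1,g_2)$ with $p_1+p_2$ as large as possible. By hypothesis, $u\ne0$ and $|u_i|<p_i$. Also $A_i(u)=D_i(p)$ for both $i$.

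*Step 1: the multiplier.* Replacing $u$ by $\sqrt t\,u$ gives $\Phi_i=(t-1)D_i(p)$. If both $D_i(p)\le0$, then $t=0$ gives a proper strategy in $\mathcal S$. If both $D_i(p)\ge0$, then increasing $t$ gives a strategy in $\mathcal S$ with a maximally improper user. Both outcomes are excluded, so $D_1(p)D_2(p)<0$. Set $\lambda=-D_2(p)/D_1(p)>0$. Then $H(u)=\Lambda(p)=0$.

*Step 2: both users are at full power.* Take $(p',v)$ near $(p,u)$ with $p_i'\le P_i$, and put

$$
v'=v\sqrt{D_1(p')/A_1(v)} .
$$

Then $(p',v')$ satisfies (1), and it has $\Phi_1=0$ and $\Phi_2=H(v')-\Lambda(p')$. Pareto optimality implies

$$
H(v')\le\Lambda(p'),
$$

and equality places $(p',v')$ in $\mathcal S$.

Taking $p'=p$ shows that the Hermitian form $H$ has a local maximum at $u$. Thus $H$ is negative semidefinite and $u$ lies in its kernel. In particular, $\mu_1,\mu_2\ge0$, so $\Lambda$ is concave in each power separately.

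Taking $v=u$ shows that $\Lambda$ has a local minimum at $p$ within the budgets. Suppose that $p_i<P_i$. A concave polynomial with an interior local minimum is constant, so $\Lambda$ stays zero when $p_i$ alone is increased. This gives a strategy in $\mathcal S$ with a larger power sum, a contradiction. Hence $p=P$, $D\ne0$ and $g_2=g_0-\lambda\delta$.

*Step 3: the complementary variances.* Suppose that $H$ vanishes identically. Then every $v$ with $A_1(v)=D$ has $\Phi_1=\Phi_2=0$ at full power. Starting from $u$, let $|v_2|$ and $|v_1+av_2|$ grow continuously while $A_1(v)$ stays fixed. The first point at which $|v_i|=P_i$ for some $i$ belongs to $\mathcal S$, contrary to the hypothesis.

Thus $H$ has rank one. Its nonzero kernel vectors are exactly those satisfying (6) with some $\tau>0$. By (18), $\tau W=D$. By (16), $\lambda$ is a root of $\beta_2\lambda^2-\beta_1\lambda+\beta_0$. By (17),

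$$
2\beta_2\lambda-\beta_1=\frac D\tau\Big(1-\frac{b^2|u_1|^2}{N_2^2}\Big),
$$

which has the sign of $D$. Therefore $2\beta_2\lambda-\beta_1=\operatorname{sgn}(D)\sqrt\Delta$.

If $D>0$, then $\beta_2>0$ and we obtain the first line of (4). If $D<0$, then $A_2(u)=D_2(P)>0$, which forces $b>0$ and hence $\beta_0>0$. In this case

$$
\beta_1+\sqrt\Delta=2(\beta_1-\beta_2\lambda)=2\beta_0/\lambda>0,
$$

which gives the second line of (4). So $(p,u)$ is candidate $\mathsf F$. ∎

## Appendix B: Proof of Lemma 2

Let $u_2=p_2>0$, and write $n=1+bp_1$ and $z=b\omega u_1$. Then $|z|<n$, and (2) gives

$$
G_2-1=\frac{2p_2(n-\operatorname{Re}z)}{n^2-|z|^2}.
$$

For $\gamma>0$ and $t=p_2/\gamma$, the number $G_2-1-\gamma$ therefore has the sign of

$$
2t(n-\operatorname{Re}z)-n^2+|z|^2=\big(|z-t|+t-n\big)\big(|z-t|+n-t\big).
$$

The last factor is at least $n-|z|>0$. Writing $u_1=-(ap_2+w)$ and $\xi=1/\gamma+d\omega$, we obtain

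$$
\operatorname{sgn}(G_2-1-\gamma)=\operatorname{sgn}\Big(|p_2\xi+b\omega w|+\frac{p_2}{\gamma}-1-bp_1\Big). \tag{19}
$$

Now let $\chi>d$. If $X(\gamma)=\chi$, squaring $|\xi|=\chi-1/\gamma$ gives $\gamma=\Gamma(\chi)$. Conversely, for $\gamma=\Gamma(\chi)$ we have

$$
\xi=\frac{(\chi+d\omega)^2}{2(\chi+dc)} .
$$

It follows that $1/\gamma+|\xi|=\chi$ and $\xi=|\xi|\,\omega\,\zeta(\chi)\ne0$. For $w=\varrho\,\zeta(\chi)$, we then have

$$
|p_2\xi+b\omega w|+\frac{p_2}\gamma=\big|\,p_2|\xi|+b\varrho\,\big|+\frac{p_2}\gamma\ge\chi p_2+b\varrho ,
$$

with equality if $\varrho\ge0$. The claims follow from (19). ∎

## Appendix C: Proof of Lemma 3

Take a strategy in $\mathcal S=\mathcal S(g_1,g_2)$ in which user 2 is maximally improper, and rotate it so that $u_2=p_2$. Use $w$ and $\xi$ as in (19), with $\gamma=\gamma_2$. The expression on the right of (19) is zero.

*Part (a).* Suppose that $p_1<P_1$. Increase $p_1$ by a small $\epsilon>0$, and move $w$ a distance $\epsilon$ in a direction that increases $|p_2\xi+b\omega w|$ by $b\epsilon$. Constraint (1) is preserved, and $G_2=g_2$ still holds by (19).

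The denominator of $G_1$ is unchanged. With $T=1+p_1+ap_2>|w|$, its numerator changes from $T^2-|w|^2$ to at least $(T+\epsilon)^2-(|w|+\epsilon)^2$, which is strictly larger. This contradicts Pareto optimality.

*Part (b).* Here $|u_1|<P_1=p_1$, so all small changes of $w$ preserve (1). Put $\varrho=|w|$. By (2), $G_1$ depends on $w$ only through $\varrho$, and it decreases strictly with $\varrho$.

If $b=0$, then $G_2$ does not depend on $w$, so $w=0$. Also $\chi=2/\gamma_2>0=d$, and (19) gives $\chi p_2=N_2$.

Let $b>0$. By (19) and Pareto optimality, the phase of $w$ locally maximizes $|p_2\xi+b\omega w|$. If $\xi\ne0$, this forces $w=\varrho\,\omega^*\xi/|\xi|$. If $\xi=0$, rotating $w$ preserves both rates. By hypothesis the rotation never reaches $|u_1|=P_1$, so we may take $w=\varrho$. In either case, (19) gives $\chi p_2+b\varrho=N_2$.

Suppose that $\chi=d$. Equality in $d=|\xi-1/\gamma_2|\le|\xi|+1/\gamma_2$ forces $\xi$ to be real and nonpositive, and then $\omega=-1$. Thus $w=\varrho$ in both cases above, and

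$$
|u_1|=ap_2+\varrho=N_2/b>P_1,
$$

which is impossible. Hence $\chi>d$. By Appendix B, $\xi\ne0$ and $\omega^*\xi/|\xi|=\zeta(\chi)$, so the strategy has the form (7). ∎

## Appendix D: Proof of Theorem 1

*Step 1: achievability.* Candidate $\mathsf P$ was treated in Section III, and $\mathsf F$ in Lemma 1(a).

A strategy of the form (7) with $p_1=P_1$ has

$$
G_1=\frac{(1+P_1+ap_2)^2-\varrho^2}{1+2ap_2}. \tag{20}
$$

This equals $g_1$ exactly when $\varrho^2=(B-ap_2)^2-\sigma$. Together with Lemma 2, this proves the claim for $\mathsf M_2$. For $\mathsf M_1$, Lemma 2 with the users interchanged gives $G_1\ge g_1$, and substituting (11) into (2) gives (12).

If both users are maximally improper at full power, we may write $u_2=P_2$ and $u_1=-P_1e^{-j\phi}$ with $|\phi|\le\pi$. Then $G_2$ is given by (13), and

$$
G_1=1+\frac{2P_1(N_1+aP_2\cos\phi)}{1+2aP_2}.
$$

The rate constraint can be met exactly when $\gamma_1\le2P_1$, and it then confines $\phi$ to an arc centered at zero. Candidate $\mathsf M_{12}$ selects a point of this arc nearest to $\psi$. It is therefore feasible and is best among these strategies.

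*Step 2: reduction.* Let $g_2\ge g_{\mathsf P}>1$ be the optimal value of $G_2$ in $\mathcal P$, and let $g_1'\ge g_1$ be the largest value of $G_1$ among the optimal strategies. Both exist by compactness, and $(g_1',g_2)$ is Pareto-optimal. Put $\mathcal S=\mathcal S(g_1',g_2)$.

If $\mathcal S$ contains a proper strategy, then $\mathsf P$ is optimal. If it contains one with two maximally improper users, then both are at full power by Lemma 3(a), so $\mathsf M_{12}$ is optimal. From now on, assume that it contains neither.

We claim that $g_1'=g_1$. Otherwise the rate constraint is slack, and any $(p,u)\in\mathcal S$ locally maximizes $G_2$ subject to (1) alone. If $b=0$, this forces $u_2=0$. Setting $u_1=0$ then gives a proper strategy in $\mathcal S$, which is excluded.

If $b>0$, scale $(p_1,u_1)$ by $t\in(0,1]$. Put $\ell_\pm=b(p_1\pm|u_1|)$, and write $\operatorname{Re}(\omega u_1u_2^*)=|u_1|v$ with $v$ real and $|v|\le|u_2|$. Then

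$$
G_2-1=\frac{p_2^2-|u_2|^2}{(1+t\ell_+)(1+t\ell_-)}+\frac{p_2+v}{1+t\ell_+}+\frac{p_2-v}{1+t\ell_-}.
$$

Each term is nonincreasing in $t$, and $\ell_+>0$. The sum is strictly decreasing unless $v=-p_2$ and $\ell_-=0$, in which case both users would be maximally improper. Taking $t$ slightly below 1 thus contradicts local maximality. Hence $g_1'=g_1$.

If no strategy in $\mathcal S$ has a maximally improper user, then $\mathsf F$ is optimal by Lemma 1(b). Two cases remain.

*Step 3: user 2 is maximally improper.* Take the strategy of Lemma 3(b), with $\chi=X(\gamma_2)>d$. By (20), $\varrho=\varrho(p_2)$, where

$$
\varrho(x)=\sqrt{(B-ax)^2-\sigma}.
$$

Let $x\le P_2$ be near $p_2$ and in the domain of this function. Replacing $(p_2,\varrho)$ by $(x,\varrho(x))$ in (7) preserves (1) and $G_1=g_1$. By Lemma 2 and Pareto optimality, $p_2$ is therefore a local maximizer, among these $x$, of

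$$
h(x)=\chi x+b\varrho(x),\qquad\text{with } h(p_2)=N_2 .
$$

If $\sigma\le0$, then $\varrho(x)$ is defined everywhere and is Lipschitz with constant $a$. Since $\chi>ab$, the function $h$ is strictly increasing, and $p_2=P_2$.

Let $\sigma>0$. The domain of $\varrho(x)$ has two branches. On the branch $ax\ge B+\sqrt\sigma$ we would have $|u_1|\ge ap_2-\varrho>B>P_1$. Hence $p_2\le\bar x:=(B-\sqrt\sigma)/a$.

On $[0,\bar x]$, the function $\varrho(x)$ is strictly concave. Thus $p_2$ maximizes $h$ globally on $(0,\min\{P_2,\bar x\}]$. Since $h(p_2)=N_2$, it also minimizes

$$
f(x)=\frac{N_2-b\varrho(x)}{x}
$$

on that interval. If $b=0$, then $f$ is decreasing and $\bar x=\hat p_2$, so $p_2=\min\{P_2,\hat p_2\}$.

If $b>0$, we compute

$$
x^2f'(x)=b\big(\varrho(x)-x\varrho'(x)\big)-N_2=\frac{b(E-aBx)}{\varrho(x)}-N_2 .
$$

By strict concavity, this increases strictly from $b\sqrt E-N_2<0$ at $x=0$ to $+\infty$ as $x\to\bar x$. At its unique zero, the identity

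$$
(E-aBx)^2-E\varrho(x)^2=\sigma a^2x^2
$$

gives $E-aBx=axS$, that is, $x=\hat p_2$. So again $p_2=\min\{P_2,\hat p_2\}$.

In every case $\chi=f(p_2)$, and the strategy is $\mathsf M_2$.

*Step 4: user 1 is maximally improper.* By Lemma 3 with the users interchanged, $\chi=X(\gamma_1)>d$, and $\mathcal S$ contains a strategy of the form (11) with $p_2=P_2$ and $|u_2|<P_2$.

If $b=0$, increasing $p_1$ at fixed $\varrho$ leaves $G_2$ unchanged and strictly increases $G_1$, by Lemma 2. Thus $p_1=P_1$.

Let $b>0$. Varying $p_1\le P_1$ slightly in (11) preserves (1). By Lemma 2 it also preserves $G_1\ge g_1$, whatever the sign of $\varrho$. Thus $p_1$ locally maximizes (12). In the variable $x=1+2bp_1$, that expression is

$$
\text{const}-\frac{1}{4d^2}\left[(\chi^2-d^2)\,x+\frac{(\chi+2bN_1)^2-d^2(1+2P_2)^2}{x}\right].
$$

Both coefficients in the bracket are positive, because $\chi>d$ and $bN_1>dP_2$. The function is therefore strictly concave for $x>0$, and by (10) its maximum is at $x=1+2b\hat p_1$. Hence $p_1=\min\{P_1,\hat p_1\}$, and the strategy is $\mathsf M_1$.

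One of the five candidates is thus always optimal. The last assertion of the theorem follows because $\mathsf P$ is the best proper strategy. ∎

## Appendix E: Proof of Theorem 2

*Part (i).* The feasible set of $\mathcal P$ is compact and independent of $\psi$, and $G_2$ is jointly continuous. This gives continuity.

Write $u_2=|u_2|$ and $u_1=-|u_1|e^{-j\phi}$ with $|\phi|\le\pi$. By (2), $G_1$ is nondecreasing in $\cos\phi$, and $G_2$ is nondecreasing in $\cos(\psi-\phi)$. For $0\le\psi'\le\psi$, take $\phi'=\min\{|\phi|,\psi'\}$. Then $\cos\phi'\ge\cos\phi$. The angular distance from $\phi$ to $\psi$ is at least $\max\{0,\psi-|\phi|\}\ge\psi'-\phi'$. Hence $\cos(\psi'-\phi')\ge\cos(\psi-\phi)$, and neither rate decreases.

*Part (ii).* For $a\ge Q/P_2$ we have $\sqrt{g_{\mathsf P}}=1+m/a$. Suppose that a feasible strategy has $\sqrt{G_2}>1+m/a$, and let $a'>a$. Scaling $(p_2,u_2)$ by $t=a/a'$ gives the same $G_1$ in the channel with gain $a'$.

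The function $\sqrt{T^2-|w|^2}$ is concave on the cone $T\ge|w|$. By (2), $\sqrt{G_2}$ is therefore concave in the scale factor, and it equals 1 when that factor is zero. The scaled strategy thus has

$$
\sqrt{G_2}>1+tm/a=1+m/a' ,
$$

so improper signaling is also required at $a'$.

To see that the set is nonempty, take $p_1=P_1$, $u_1=0$ and $u_2=p_2=Q'/a$. Then $G_1$ does not depend on $a$, and it exceeds $g_1$ when $Q'=Q$. It therefore exceeds $g_1$ for some fixed $Q'>Q$. For large $a$, this strategy is feasible and has $G_2=1+2Q'/(aN_2)>(1+m/a)^2$.

*Part (iii).* We first show, without using the budget $P_2$, that $G_1\ge g_1>1+2P_1$ implies

$$
ap_2\le B-\sqrt\sigma . \tag{21}
$$

Put $n=1+ap_2$ and $v=a|u_2|\le n-1$. If $v\ge P_1$, then

$$
G_1\le\frac{(n+P_1)^2-(v-P_1)^2}{n^2-v^2}=1+\frac{2P_1}{n-v}\le1+2P_1,
$$

a contradiction. So $v<P_1$. By (2), we also have $g_1\le(n+P_1)^2/(n^2-v^2)$. If $ap_2\ge P_1$, this bound is at most $(n+P_1)/(n-P_1)\le1+2P_1$, again a contradiction. Hence $ap_2<P_1<B$. Using $v\le ap_2$ in the same bound gives $(B-ap_2)^2\ge\sigma$, which proves (21).

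Since $aP_2>B-\sqrt\sigma$, (21) excludes $\mathsf F$, $\mathsf M_1$ and $\mathsf M_{12}$, all of which have $p_2=P_2$. Applied to the proper powers $(P_1,Q/a)$, it gives $Q<aP_2$, so $g_{\mathsf P}=(1+m/a)^2$.

For $\mathsf M_2$ we have $p_2=\hat p_2$ and $\varrho=ab\hat p_2S/N_2$. Substitution gives $\chi=ak$. Here $k>BN_2/E>b$, so $\chi>d$. Since $\varrho'(x)\le-a$ on $[0,\bar x)$, we also have

$$
|u_1|\le ap_2+\varrho(p_2)\le\sqrt E<P_1 .
$$

Thus $\mathsf M_2$ is admissible, with value $1+K/a$. By Theorem 1, improper signaling is required exactly when $a(K-2m)>m^2$. Neither $K$ nor $m$ depends on $a$, and by (ii) this inequality holds for large $a$. Hence $K>2m$, and (14) follows.

*Part (iv).* Let $b=0$. If $Q\ge aP_2$, then $\mathsf P$ attains the largest possible value, $(1+P_2)^2$. Otherwise put $n_0=1+Q\in(1,N_1)$, so that $g_1=(n_0+P_1)^2/n_0^2$.

For a feasible strategy with $n=1+ap_2$, the rate constraint implies $a^2|u_2|^2\ge n^2-(n+P_1)^2/g_1$. Since $G_2=(1+p_2)^2-|u_2|^2$, we obtain

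$$
a^2(G_2-g_{\mathsf P})\le(n-n_0)\left[\frac{(n+n_0+2P_1)\,n_0^2}{(n_0+P_1)^2}-2(1-a)\right]. \tag{22}
$$

If $n\le n_0$, then $G_2\le(1+p_2)^2\le g_{\mathsf P}$ directly. If $n_0<n\le N_1$, the bracket in (22) is at most $2N_1^2/T_1-2(1-a)$, which is nonpositive under (15). This proves sufficiency.

If (15) fails, the bracket is positive for $n=N_1$ and $n_0$ sufficiently close to $N_1$. Take $p=P$, $u_1=-au_2$ and $a^2|u_2|^2=N_1^2-T_1^2/g_1$. The last quantity tends to zero as $n_0\uparrow N_1$, so this strategy satisfies (1) for $n_0$ close enough to $N_1$. It has $G_1=g_1$ and attains equality in (22). Hence $G_2>g_{\mathsf P}$, which proves necessity. ∎
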